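# Sublattices of the weak order and Post's correspondence problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutations, words with a fixed number of occurrences of each letter, and binary trees all form lattices: the permutohedra, the multinomial lattices and the Tamari lattices. In 1971 Grätzer asked which lattices embed into a Tamari lattice. Santocanale and Wehrung later asked whether this property, or its analogue for permutohedra, is decidable.

We prove that neither is. More precisely, no decidable class of finite lattices contains all sublattices of Tamari lattices and only sublattices of permutohedra. The proof describes homomorphisms into Tamari lattices by tilings. This lets us encode solutions of Post's correspondence problem, however long, in sublattices whose size is bounded in advance.

It follows that the quasi-equational theories of these lattices are undecidable, although their equational theories are decidable, and that sublattices of Tamari lattices are not closed under homomorphic images.

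## 1. Introduction

The weak Bruhat order makes the permutations of $n$ letters into a lattice $\mathsf P(n)$, the permutohedron. It contains a Tamari lattice as a sublattice. Multinomial lattices [1], whose elements are discrete increasing paths in a cube, are principal ideals of permutohedra. Gouveia and Santocanale [7, 8] extended the order to continuous increasing paths and began a structural study of the resulting lattices $\mathsf L(\mathbb I^d)$. Inside $\mathsf L(\mathbb I^d)$, the discrete paths with rational corners form a directed union of multinomial lattices.

One of the first structural questions about any of these families has remained open: which finite lattices occur as sublattices? For Tamari lattices this is Problem 6 of Grätzer's book [9]. Tamari lattices and permutohedra are *bounded*, that is, bounded homomorphic images of free lattices [16, 3], and Geyer [6] conjectured that every finite bounded lattice embeds into a Tamari lattice.

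The closest earlier work is by Santocanale and Wehrung. In [13] they refuted Geyer's conjecture and found a finite bounded lattice that embeds into no permutohedron. In [14] they proved that the equational theories of Tamari lattices and of permutohedra are decidable. The first problem listed in [13, §13] asks whether embeddability is decidable too. We answer it for both families at once.

**Theorem A.** *Let $\mathcal S$ be a class of finite lattices. Suppose that every lattice embeddable into a Tamari lattice belongs to $\mathcal S$, and that every member of $\mathcal S$ embeds into a permutohedron. Then membership in $\mathcal S$ is undecidable.*

Thus Grätzer's problem has no answer that an algorithm can check. Theorem A is derived from the following statement.

**Theorem B.** *From an instance of Post's correspondence problem one can compute a lattice quasi-identity $\Phi$ and an integer $B$ with these properties. If the instance has no solution, then $\Phi$ holds in every permutohedron. If it has a solution, then $\Phi$ fails in a sublattice, with at most $B$ elements, of a Tamari lattice.*

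We also settle the fourth problem of [13, §13], which asks whether sublattices of Tamari lattices are closed under homomorphic images.

**Theorem C.** *Some sublattice of a Tamari lattice has a homomorphic image that embeds into no permutohedron.*

The main difficulty is the bound $B$. Three elements of a Tamari lattice can already generate an arbitrarily large sublattice [13], so an encoding by generators and relations does not by itself give any bound. We therefore build a finite lattice first, by Day's doubling construction [4], and map it into Tamari lattices by means of tilings. These tilings are a local, self-dual form of the polarized measures of [13].

Section 2 fixes notation and Section 3 introduces tilings. Section 4 shows how a quasi-identity can force a prescribed configuration of points. Section 5 attaches a lattice and such a configuration to a Post instance. The two directions of the reduction are proved in Sections 6 and 7, and the three theorems in Section 8.

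## 2. Elementary facts on Tamari lattices

We use the description in [13, §5], with the diagonal added. The Tamari lattice $\mathsf A_n$ consists of the reflexive and transitive relations $r\subseteq\{(x,y)\mid 0\le x\le y\le n\}$ such that $(x,z)\in r$ and $x\le y\le z$ imply $(x,y)\in r$. Meets are intersections, and joins are transitive closures of unions. Restriction to a subinterval of $[0,n]$ is a homomorphism.

For $r\in\mathsf A_n$, let $r^\circ$ consist of the pairs $x\le y$ such that $(z,y)\notin r$ whenever $x\le z<y$. (In representation-theoretic terms, $r$ and $r^\circ$ form a torsion pair [15].) Then
$$(x,y)\in r\iff (x,z)\notin r^\circ\text{ whenever }x<z\le y.\tag{1}$$
Indeed, if $(x,y)\notin r$, the least $z$ with $(x,z)\notin r$ satisfies $(x,z)\in r^\circ$. The converse is clear. The mirror image of $r^\circ$ belongs to $\mathsf A_n$, and (1) shows that we obtain an order-reversing involution of $\mathsf A_n$.

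Given a lattice homomorphism $\psi:L\to\mathsf A_n$, write
$$T_a(x,y)\ \text{ for }\ (x,y)\in\psi(a),\qquad F_a(x,y)\ \text{ for }\ (x,y)\in\psi(a)^\circ.$$
A pair $x<y$ with $T_a(x,y)$ is an *$a$-step*. We use the following rules without comment.

- If $T_a(x,y)$, $x\le\xi\le y$ and $T_b(\xi,z)$, then $T_{a\vee b}(x,z)$.
- $T_{a\wedge b}(x,y)$ holds if and only if $T_a(x,y)$ and $T_b(x,y)$ hold.
- $T_{a\vee b}(x,y)$ holds if and only if $[x,y]$ can be subdivided into $a$-steps and $b$-steps.
- If $F_a(x,y)$ and $x\le\xi<y\le z$, then $T_a(\xi,z)$ fails.

*Duality* reverses both $L$ and the chain $[0,n]$, and exchanges $T$ with $F$.

## 3. Homomorphisms from tilings

Let $L$ be a finite lattice.

**Definition 1.** A *tile* $(u,v)\to(u^+,v^-)$ consists of elements $u\le u^+$ and $v^-\le v$ such that ${\uparrow}u\cup{\downarrow}v$ is the disjoint union of ${\uparrow}u^+$ and ${\downarrow}v^-$.

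A *tiling* of $[0,n]$ is a family $(u_{xy},v_{xy})_{x\le y}$ with $u_{xx}=\bot$ and $v_{xx}=\top$, such that $(u_{x,y-1},v_{x+1,y})\to(u_{xy},v_{xy})$ is a tile for every *cell* $x<y$.

We picture the cell $(y-1,y)$ as emitting row $y-1$, which travels to the right, and column $y$, which travels to the left. Row $x$ meets column $y$ at the cell $(x,y)$, and they leave it in the *states* $u_{xy}$ and $v_{xy}$. Every tile satisfies
$$z\ge u,\ z\not\le v\ \Rightarrow\ z\ge u^+,\qquad\qquad z\le v,\ z\not\ge u^+\ \Rightarrow\ z\le v^-.\tag{2}$$

**Proposition 2.** *For every tiling, $\psi(a)=\{(x,y)\mid u_{xy}\le a\}$ defines a lattice homomorphism $L\to\mathsf A_n$.*

*Proof.* Fix $a$, and put $r=\psi(a)$ and $f=\{(x,y)\mid a\le v_{xy}\}$. Then $r$ is closed under lowering $y$, $f$ is closed under raising $x$, and no cell lies in both. Hence $f\subseteq r^\circ$.

Conversely, let $(x,y)\in r^\circ$ with $x<y$. By induction on $y-x$ we have $a\le v_{x+1,y}$. The tile at $(x,y)$ then puts this cell in $r$ or in $f$, so in $f$. Thus $f=r^\circ$, and the dual argument shows that (1) holds for $r$. This implies that $r$ is transitive, so $r\in\mathsf A_n$.

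Clearly $\psi$ preserves meets. It preserves joins because $\psi(a\vee b)^\circ=\psi(a)^\circ\cap\psi(b)^\circ$. ∎

Tiles, and partially constructed tilings, *lift* along any surjective homomorphism of finite lattices: replace row states by their least preimages and column states by their greatest preimages.

For a join-prime $p$, let $\kappa(p)$ be the greatest element not above $p$. We need four kinds of tiles.

*Letters.* If $p$ is join-prime, then $(\bot,\top)\to(p,\kappa(p))$ is a tile.

*Crossings.* If $u\not\le v$, then $(u,v)\to(u,v)$ is a tile.

*Wins.* Suppose that $p\not\le k$ and that each element below $v$ is above $p$ or below $k$. Then $(p,v)\to(p,v\wedge k)$ is a tile, and we say that the row *wins*. In particular, a row in a join-prime state $p$ can win against any column. Dually, a column in state $\kappa(p)$ can win against any row $u$, which becomes $u\vee p$.

*Doublings.* For an interval $I=[u,v]$, Day's lattice [4] is
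$$L[I]=\{(a,0)\mid a\le v\}\cup\{(a,1)\mid a\ge u\text{ or }a\not\le v\}$$
with the product order. The projection $L[I]\to L$ is a surjective homomorphism, and only elements of $I$ have two preimages. In $L[I]$ we have the tile
$$((u,0),(v,1))\to((u,1),(v,0)).$$
So any cell whose incoming states satisfy $u\le v$ can be filled by doubling $[u,v]$ and lifting the cells already filled. Moreover, a row in the new state $(u,1)$ can win against any column whose state projects below $v$. This remains true after lifting.

## 4. Quasi-identities from frames

**Definition 3.** A *frame* is a finite lattice $L$ with elements $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$.

It is *realizable* if there are a homomorphism $L\to\mathsf A_n$ and points
$$x_1\le\dots\le x_\ell<y_1\le\dots\le y_\ell$$
with $T_{a_i}(x_i,n)$ and $F_{b_i}(0,y_i)$ for all $i$.

It is *tileable* if there are a tiling over $L$, a point $m$ and elements $\sigma_0\le\eta\le\sigma_1$ such that:

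1. exactly $\ell$ rows $x<m$ have a final state below $\sigma_1$, and these states $u_1,\dots,u_\ell$, listed from left to right, satisfy $u_i\le a_i$ and $u_i\not\le\eta$;
2. exactly $\ell$ columns $y>m$ have a final state above $\sigma_0$, and these states $v_1,\dots,v_\ell$, listed from left to right, satisfy $v_i\ge b_i$ and $v_i\not\ge\eta$.

We call these rows and columns *marked*.

**Theorem 4.** *From a frame one can compute a quasi-identity $\Phi$ with these properties. If $\Phi$ fails in a permutohedron, then the frame is realizable. If the frame is tileable, then $\Phi$ fails in a sublattice, with at most $2^{2\ell+7}|L|$ elements, of a Tamari lattice.*

Take a variable for each element of $L$, and further variables $s,\theta,q_0,\dots,q_{\ell+1},p_1,\dots,p_{\ell+1}$. Write $\gamma=q_0$ and $h=p_{\ell+1}$. Let $\Sigma$ consist of the operation tables of $L$ and the inequalities
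$$q_i\le h\vee q_{i+1}\quad(0\le i\le\ell),\qquad \gamma\wedge p_i\le p_{i+1}\quad(1\le i\le\ell),\tag{3}$$
$$q_i\le a_i,\qquad b_i\le p_i\qquad(1\le i\le\ell),\tag{4}$$
$$\gamma\wedge h\le s\vee\theta,\qquad s\vee(\gamma\wedge\theta)\le p_1,\tag{5}$$
$$(s\vee\theta\vee q_\ell)\wedge(s\vee\theta\vee q_{\ell+1})\le\gamma\vee h.\tag{6}$$

**Lemma 5.** *If $\Sigma$ has a solution with $\gamma\not\le h$ in a Tamari lattice, then the frame is realizable.*

*Proof.* Restrict to a shortest interval that lies in $\gamma$ but not in $h$, and rename it $[0,n]$. Then $T_{\gamma\wedge h}(0,n-1)$ and $F_h(0,n)$.

Put $x_0=0$. Given $T_{q_i}(x_i,n)$ with $x_i<n$, subdivide $[x_i,n]$ according to (3). The last step is not an $h$-step, so it is a $q_{i+1}$-step $(x_{i+1},n)$. This gives $x_1\le\dots\le x_{\ell+1}<n$. Dually we get $0<y_1\le\dots\le y_\ell$ with $F_{p_i}(0,y_i)$. By (4), it remains to show that $x_\ell<y_1$, and we may assume $x_\ell>0$.

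By (5), $[0,n-1]$ can be subdivided into $s$-steps and $\theta$-steps. Take the step $(\xi,\zeta)$ with $\xi<x_\ell\le\zeta$. Then $(\xi,n)$ lies in both meetands of (6), hence in $\gamma\vee h$. The last step of a corresponding subdivision lies in $\gamma$ and not in $h$, so minimality forces $\xi=0$. The second inequality of (5) now gives $T_{p_1}(0,x_\ell)$. Since $F_{p_1}(0,y_1)$, we conclude that $x_\ell<y_1$. ∎

**Lemma 6.** *If the frame is tileable, then $\Sigma$ has a solution in a lattice $M$ with $|M|\le2^{2\ell+3}|L|$, such that some tiling over $M$ has outgoing states $(\gamma,h)$ at its largest cell.*

*Proof.* Place the given tiling on $[1,n-1]$ and lift it to the sublattice
$$L_1=\{(a,i,j)\in L\times2\times2\mid i=1\Rightarrow a\ge\sigma_0,\ \ j=0\Rightarrow a\le\sigma_1\}.$$
The elements $s=(\sigma_0,1,0)$ and $\bar s=(\bot,0,1)$ are join-prime, and $\kappa(\bar s)=(\sigma_1,1,0)$. Put the letter $s$ at $(0,1)$ and the letter $\bar s$ at $(n-1,n)$. Fill the remaining cells in this order.

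- Column $n$ wins against the rows $x\ge m$ and crosses the unmarked rows $1\le x<m$. At the $i$-th marked row we use a doubling, and call the outgoing row state $q_i$.
- Row $0$ wins against the columns $y\le m$ and crosses the unmarked columns $m<y<n$. At the $i$-th marked column we use a doubling, and call the outgoing column state $p_i$.
- At $(0,n)$ we use a doubling, with outgoing states $(\gamma,h)$.

All these tiles exist, because the states of row $0$ and column $n$ always project to $s$ and $\kappa(\bar s)$ in $L_1$. Let $M$ be the lattice obtained after these $2\ell+1$ doublings. Let $s$, $q_{\ell+1}$ and $\theta$ be the least preimages of $s$, $\bar s$ and $(\eta,0,0)$.

Every doubled interval projects into the part of $L_1$ where $i=1$ or $j=0$. So the elements $(a,0,1)$ have unique preimages in $M$. These form a copy of $L$, which interprets the variables from $L$. We check the inequalities using (2).

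At the cell producing $q_i$, the element $h$ is above the incoming row state and $q_{i+1}$ is not below the incoming column state. Hence $q_i\le h\vee q_{i+1}$. For $i\ge1$, the copy of $a_i$ is likewise above the row state and not below the column state, so $q_i\le a_i$. The rest of (3) and (4) is dual.

The incoming states at $(0,n)$ are $\gamma\wedge h$ and $\gamma\vee h$. Since $\eta\not\le v_i$, the element $s\vee\theta$ stays above the state of row $0$ through every marked column. Thus $\gamma\wedge h\le s\vee\theta$. At the cell producing $p_1$, both $s$ and $\gamma\wedge\theta$ are below the incoming column state and not above the outgoing row state. This completes (5).

The left side of (6) is below the initial state of column $n$. It projects below $\eta$ in $L$, so it is above none of $q_1,\dots,q_\ell$. It therefore stays below the state of column $n$ through every marked row, which proves (6). ∎

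*Proof of Theorem 4.* Add variables $\mathbf 0,\mathbf 1,\rho,\alpha,\beta$. The conclusion of $\Phi$ is $\alpha\le\beta$. Its hypotheses are $\Sigma$, that $\mathbf 0$ is below all variables, that $\mathbf 1$ is above the variables of $\Sigma$, and
$$\alpha\wedge\mathbf 1\le\mathbf 0,\qquad\mathbf 1\le\beta,\qquad\alpha\le\rho\vee\gamma,\qquad\alpha\wedge(\rho\vee h)\le\beta.\tag{7}$$

Suppose that the frame is tileable. Lift the tiling of Lemma 6 to $M\times2\times2$, and add the letters $(\bot,1,0)$ at $(-1,0)$ and $(\bot,0,1)$ at $(n,n+1)$. Let the new row and the new column win everywhere, except at $(-1,n)$ and $(-1,n+1)$, where we use doublings. Let $\alpha_0$ be the outgoing row state at the first of these cells, and $(\alpha,\beta)$ the outgoing states at the second.

The sublattice $M\times\{0\}\times\{0\}$ is not affected by the doublings. Interpret $\Sigma$ in it, with bounds $\mathbf 0$ and $\mathbf 1$, and let $\rho$ be the least preimage of $(\bot,1,1)$. The first two inequalities of (7) are clear, and the third follows by applying (2) twice. The fourth holds because $\rho\vee h\not\ge\alpha_0$, so that $\rho\vee h\not\ge\alpha$. The homomorphism of Proposition 2 puts the largest cell in the image of $\alpha$ and not in that of $\beta$. So $\Phi$ fails in its range, which has at most $16|M|$ elements.

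Now suppose that $\Phi$ fails in a permutohedron. Every interval of the weak order is isomorphic to a principal ideal [2, Proposition 3.1.6], so we may assume that $\mathbf 0$ is the least element.

By [13, §§5–6], a permutohedron is a subdirect product of lattices $\mathsf A_U$, where $U$ ranges over subsets of the underlying chain. The elements of $\mathsf A_U$ are the transitive sets $r$ of pairs $x<z$ such that, whenever $(x,z)\in r$ and $x<y<z$, we have $(x,y)\in r$ if $y\in U$, and $(y,z)\in r$ if $y\notin U$. Meets are intersections and joins are transitive closures of unions.

Hence $\Phi$ fails in some $\mathsf A_U$ with $\mathbf 0=\emptyset$. Restrict to a shortest interval in $\alpha\setminus\beta$ and rename it $[0,n]$. Consider a pair $x<y$.

- If ($x=0$ or $x\notin U$) and ($y=n$ or $y\in U$), then $(x,y)\in\alpha$, so $(x,y)\notin\mathbf 1$.
- If ($x=0$ or $x\in U$) and ($y=n$ or $y\notin U$), then each of $(0,x)$ and $(y,n)$ is trivial or lies in $\beta$, by minimality. So $(x,y)\notin\beta$, and again $(x,y)\notin\mathbf 1$.

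Thus each pair in $\mathbf 1$ joins two interior points of $U$, or two interior points outside $U$. Restriction to these two chains, with the second one reversed, embeds ${\downarrow}\mathbf 1$ into a product of two Tamari lattices. By (7) we have $\gamma\not\le h$, and this persists in one of the factors. Lemma 5 applies. ∎

## 5. The frame of a Post instance

An instance of Post's problem is a finite set of *dominoes*, that is, pairs of nonempty words over $\{0,1\}$. A solution is a nonempty sequence of dominoes whose first components and second components concatenate to the same word. Solvability is undecidable [12].

We write every symbol twice, which does not affect solvability. The resulting dominoes are the *left* dominoes. The *right* dominoes are $(00,00)$ and $(11,11)$. We describe the left objects; the right ones are built in the same way and carry a prime.

**Runs.** We use two sorts of letters.

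- A *resource* has a channel $i\in\{1,2\}$ and, apart from two special resources $g_1,g_2$, a label $\lambda\in\{0,1,2\}$.
- A *demand* has a *target* $(i,\lambda)$.

A *block* $B(i,\lambda)$ is a word of four demands with targets $(i,\mu),(i,\nu),(i,\mu),(i,\nu)$, where $\{\lambda,\mu,\nu\}=\{0,1,2\}$. We form the following *pieces*, using a new letter at every position of every piece.

- The *head* is $f_1f_2\,B(1,2)\,B(2,2)$, where $f_i$ is a resource of channel $i$ and label $2$.
- The piece of a domino $(u_1,u_2)$ lists, for $i=1,2$ and for each successive symbol $\lambda$ of $u_i$, two resources of channel $i$ with labels $\lambda$ and $2$, followed by $B(i,\lambda)B(i,2)$.
- The *tail* is $w_{(1,0)}w_{(1,1)}w_{(1,2)}w_{(2,0)}w_{(2,1)}w_{(2,2)}\,g_2\,g_1$, where $w_t$ is a demand with target $t$ and $g_i$ has channel $i$.

Let $R$ be the set of all these letters. A *run* consists of the head, one or more domino pieces, and the tail.

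In a run, list the resources of channel $i$ as $r_m,\dots,r_1,r_0$, so that $r_m=f_i$ and $r_0=g_i$. Let $\varepsilon_j$ be the label of $r_j$. The word $\varepsilon_m\cdots\varepsilon_1$ is the $i$-th *trace*. It equals $2\lambda_12\cdots\lambda_k2$, where $\lambda_1\cdots\lambda_k$ is the concatenation of the $i$-th components of the dominoes used. In particular, $\varepsilon_1=2$ and $\varepsilon_j\ne\varepsilon_{j+1}$. The blocks of channel $i$ are $B(i,\varepsilon_m),\dots,B(i,\varepsilon_1)$, in this order.

The instance is solvable if and only if some left run and some right run have the same traces.

**Tracks.** Let $\Theta$ consist of two *parity tracks*, $\mathrm{odd}$ and $\mathrm{even}$, and the six *counting tracks* $(i,\lambda)$. Each track $t$ has a set $R_t\subseteq R$, and divides the occurrences of letters of $R_t$ in a run into *groups*.

- For a parity track, $R_t=R$. Each letter in a position of that parity is grouped with the next letter, if there is one.
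- For $t=(i,\lambda)$, $R_t$ is the set of resources of channel $i$. We group $r_j$ with $r_{j-1}$ when $\varepsilon_j=\lambda$.

The remaining occurrences form groups of size one. Let $\mathcal N_t$ be the family of subsets of $R_t$ that occur as groups in some run. Runs with at most two domino pieces suffice to compute it. Distinct letters $c,d$ are *$t$-neighbours* if $\{c,d\}\in\mathcal N_t$, and the connected components of this graph are the *$t$-components*.

Two distinct letters are *twins* if they are resources of the same channel or demands with the same target.

**Lemma 7.**

1. *For one parity track the neighbours of a letter are its possible successors in runs, and for the other its possible predecessors. The $\mathrm{odd}$-components are single edges. The only singleton groups of parity tracks are the $\mathrm{even}$-components $\{f_1\}$ and $\{g_1\}$. No two letters share both an $\mathrm{odd}$-component and an $\mathrm{even}$-component.*
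2. *Let $t=(i,\varepsilon_j)$. Then $\{r_j\}\notin\mathcal N_t$, and $r_{j+1}$, if it exists, is neither the letter $r_j$ nor a $t$-neighbour of it.*
3. *In a run, each demand in a block is followed by a twin before it occurs again.*

*Proof.* Pieces have even length at least four, so the parity of a letter's position is the same in every run. The only $\mathrm{even}$-edges not inside a piece join the last letter of a piece to the first letter of a piece. This gives (1).

For (2), the letter $r_j$ is always grouped with the next resource of its channel. A domino piece has at least four resources of each channel, so the relation of being the next resource has no cycle of length one or two.

For (3), a target that occurs in a block occurs twice in it, and again in the tail. ∎

**The poset.** Put $\Theta_*=\Theta\cup\{*\}$ and $R_*=R$. Call $\mathrm{odd}$, $\mathrm{even}$ and $*$ the *control tracks*. For each control track $\tau$, add a letter $w_\tau\notin R$ with target $\tau$. Let $Q$ be $R$ together with these three letters.

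The *left letters* are the elements of $Q$, letters $k_\tau$ for $\tau\in\Theta_*$, and letters $z_t$ for $t\in\Theta$. The strict order relations among left and right letters are the following.

| Relation | Condition | Dual relation |
|---|---|---|
| $z_t<k_\tau$ | $\tau\ne t$ | $k'_\tau<z'_t$ |
| $z_t<c$ | $c\in R\setminus R_t$ | $c'<z'_t$ for $c'\in R'\setminus R'_t$ |
| $c'<z_t$ | $c'\in Q'$ has target $t$ | $z'_t<c$ if $c\in Q$ has target $t$ |
| $c'<k_\tau$ | $c'\in Q'$ does not have target $\tau$ | $k'_\tau<c$ if $c\in Q$ does not have target $\tau$ |
| $k'_\sigma<k_\tau$ | always | self-dual |
| $c'<c$ | $c'\in Q'$ and $c\in Q$ are not opposed | self-dual |

Here $c'$ and $c$ are *opposed* if $c'$ has a target $\tau$ with $c\in R_\tau$, or $c$ has a target $\tau$ with $c'\in R'_\tau$.

Up to duality, transitivity needs checking only for $c'<z_t<k_\tau$, where it is clear, and for $c'<z_t<c$. In the second case $c'$ is a demand and $c\notin R_t$, while the target of $c$, if any, is a counting track. So $c'$ and $c$ are not opposed.

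**The lattice.** Let $D$ be the distributive lattice of down-sets of this poset. Consider the intervals
$$I_{t,N}=\{S\mid k_t\in S,\ z_t\notin S,\ N\cap S=\emptyset\}\qquad(t\in\Theta,\ N\in\mathcal N_t),$$
$$I_*=\{S\mid k_*\in S,\ k_t\notin S\text{ for all }t\in\Theta\},$$
and their duals
$$I'_{t,N'}=\{S\mid k'_t\notin S,\ z'_t\in S,\ N'\subseteq S\}\qquad(t\in\Theta,\ N'\in\mathcal N'_t),$$
$$I'_*=\{S\mid k'_*\notin S,\ k'_t\in S\text{ for all }t\in\Theta\}.$$
Let $L$ be the fibre product over $D$ of the lattices $D[I]$, for $I$ among these intervals. It maps onto each $D[I]$. Reversing the order of $L$ amounts to exchanging left and right.

We identify a letter with its principal down-set, and a down-set with its least preimage in $L$. This preserves joins, and letters are join-prime in $L$. An element of $L$ *contains* or *avoids* a letter if its image in $D$ does. Let $A_{t,N}$ and $A_*$ be the outgoing row states of the doubling tiles of $I_{t,N}$ and $I_*$, lifted to $L$.

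Let $e$ be the join of the $z_t$ with $t$ a counting track, and of all right letters except the three $w'_\tau$ with $\tau$ a control track. Put
$$K_\tau=k_\tau\vee e\ \text{ for control tracks},\qquad K_t=k_t\ \text{ for counting tracks}.$$

**Lemma 8.** *Let $t\in\Theta$ and $c,d\in R$.*

1. *For $\Gamma,\Delta\subseteq R$, $\ (e\vee\bigvee\Gamma)\wedge(K_t\vee\bigvee\Delta)\le e\vee\bigvee(\Gamma\cap\Delta)$. In particular, $(e\vee c)\wedge(e\vee d)=e$ if $c\ne d$.*
2. *$(K_*\vee c)\wedge(K_*\vee K_t)=K_*$.*
3. *If $c\in R_t$, and $\Delta\subseteq R_t$ contains neither $c$ nor a $t$-neighbour of $c$, then $(K_t\vee c)\wedge(K_t\vee\bigvee\Delta)=K_t$.*
4. *If $c\in R_t$, $\{c\}\notin\mathcal N_t$, and $\Delta$ is the set of $t$-neighbours of $c$, then $(K_t\vee c)\wedge(K_t\vee K_*)\le K_t\vee\bigvee\Delta$.*
5. *If $c,d$ are twins and $\tau$ is a control track, then $(c\vee d)\wedge(c\vee e\vee w_\tau)=c$.*

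*Proof.* Let $S_1,S_2,S_3$ be down-sets with $S_1\cap S_2\subseteq S_3$. Looking at each $D[I]$, we see that $S_1\wedge S_2\le S_3$ holds in $L$ provided that every doubled interval containing both $S_1\cap S_2$ and $S_3$ also contains $S_1$ or $S_2$.

By the table, the letters strictly below $c\in R$ lie in $e$, and they lie in $K_t$ if $c\in R_t$. Twins have the same letters strictly below them.

In (1) we may enlarge $K_t$ to $K_t\vee e$. The five intersections are then $e\vee\bigvee(\Gamma\cap\Delta)$, $K_*$, $K_t$, $K_t$ and $c$. The first four contain every $k'_\tau$, so they lie in no dual interval. Neither does $c$: it contains $k'_*$, and if it avoids $k'_t$ then it has target $t$ and avoids all of $R'_t$. This proves (1) and (5), where the intersection contains no $k_\tau$.

In (2) the only interval to consider is $I_*$, which contains $K_*\vee c$. In (3) and (4) only the $I_{t,N}$ matter. If $c\notin N$, then $K_t\vee c\in I_{t,N}$. If $c\in N$, then $K_t\vee\bigvee\Delta$ belongs to $I_{t,N}$ in case (3), and does not in case (4). ∎

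**The frame.** The *marked* left letters are, in order, $k_*$, $f_1$, $f_2$, the eight letters of the tail, and $w_{\mathrm{odd}},w_{\mathrm{even}},w_*$. The marked right letters are their primed versions, in reverse order. So $\ell=14$.

Write $x(c)$ and $y(c')$ for the points of Definition 3 that correspond to marked letters, and put $y_\tau=y(w'_\tau)$. We impose the following requirements and their duals.

- **(R1)** $T_{K_t\vee K_*}(x(k_*),n)$ for $t\in\Theta$.
- **(R2)** $T_{f_i}(x(f_i),n)$ for $i=1,2$.
- **(R3)** $T_{c\vee e}(x(c),n)$ for marked $c\in Q$.
- **(R4)** $F_{K_\tau}(0,y_\tau)$ for $\tau\in\Theta_*$.
- **(R5)** $F_{g_i}(0,y_{(i,0)})$ for $i=1,2$.

Several requirements on one point merge into one, by a meet for $T$ and a join for $F$. This defines a frame, computable from the instance.

## 6. Tilings from solutions

**Proposition 9.** *If the instance is solvable, then its frame is tileable.*

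*Proof.* Fix a left run and a right run with the same traces. The *left half* of our word consists of:

- the letter $k_*$, followed by the eight letters $k_t$;
- the left run, with $z_tk_t$ inserted after the last letter of each group of each track $t$ (insertions at the same place are made one after another, in any order);
- the letters $w_{\mathrm{odd}}w_{\mathrm{even}}w_*$.

The right half is built dually and written backwards. We put letter tiles along this word and fill in the other cells.

*The two halves.* Within the left half we use a crossing whenever possible, and otherwise let the row win, with three exceptions.

1. In an inserted pair $z_tk_t$, the column of $k_t$ wins against the row of $z_t$, which becomes $z_t\vee k_t$.
2. Where the column of $z_t$ meets the row of the preceding $k_t$, we use the doubling tile of $I_{t,N}$, where $N$ is the group between them. The row becomes $A_{t,N}$.
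3. Where the column of the last of the eight initial letters $k_t$ meets the row of $k_*$, we use the doubling tile of $I_*$. The row becomes $A_*$.

In (2), the column has lost to the rows of $N$ and has crossed all other rows in between, since they contain $z_t$. Its state is therefore the greatest element avoiding $z_t$ and $N$, as the tile requires. In (3), it is the greatest element avoiding all $k_t$.

We must check that rows in the states $z_t\vee k_t$, $A_{t,N}$ and $A_*$ can cross or win against each later column. A column not emitted by $z_t$ avoids $k_t$ once it has passed the row of the most recent $k_t$. So it crosses $z_t\vee k_t$ and $A_{t,N}$. A column emitted by $z_t$ crosses $z_t\vee k_t$ and $A_*$. When it reaches an earlier row $A_{t,N}$ it avoids $z_t$ and $N$, so that row can win. A column emitted by no $z_t$ avoids every $k_t$ when it reaches $A_*$, so $A_*$ can win.

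The right half is tiled dually.

*Left rows against right columns.* Call the rows in states $A_{t,N}$, together with the row of the last $k_t$, the *checks* of track $t$. Call $A_*$ the check of track $*$. Every other left row has a state $z_t\vee k_t$ or $c\in Q$. Row states only increase and column states only decrease. Hence, by the table, all remaining cells are crossings, except possibly those of two types:

- type I: the column of a letter $c'\in Q'$ with target $\tau$ meets a check of track $\tau$ or the row of a letter of $R_\tau$;
- type II: the dual cells.

We fill the cells of type I as follows, and those of type II dually.

Suppose that $\tau$ is a control track. If $\tau\ne*$, the first row of type I that the column meets is that of the last $k_\tau$, and the column wins. In all other cases the row wins. The checks can do so: the column avoids $z_\tau$ and $N$ on reaching $A_{\tau,N}$, and the column of $w'_*$ avoids every $k_t$.

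These three columns come first in the right half. So the rows of $R$ meet them in their initial states and are left unchanged. Dually, the columns of $R'$ pass the rows of $w_{\mathrm{odd}},w_{\mathrm{even}},w_*$ unchanged. Apart from these cells, no row or column takes part in both types, so the two types do not interfere.

Suppose that $\tau=(i,\lambda)$. We assign a number $j$ to the column:

- $j=0$ for $w'_{(i,2)}$ and $w'_{(i,1)}$;
- $j=1$ for $w'_{(i,0)}$;
- the index $j$ of its block $B'(i,\varepsilon_j)$ for any other demand.

These numbers do not decrease from left to right, and $\lambda\ne\varepsilon_j$ when $j\ge1$. The column wins against the rows of type I emitted to the right of $r_j$, which it meets first, and it loses to the others. Those other rows have not yet lost in any cell of type I. Since $\lambda\ne\varepsilon_j$, each check $A_{\tau,N}$ among them has its group within $r_m,\dots,r_j$. So the column avoids $z_\tau$ and $N$ on reaching that check, which can therefore win. The tiling is complete.

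*The final states.* Take the point between the two halves as the point $m$ of Definition 3. Let $\sigma_1$ be the greatest element avoiding all $k_t$, for $t\in\Theta$, and all unmarked letters of $R$. Define $\sigma_0$ dually, and let $\eta$ be the join of the right letters. Then $\sigma_0\le\eta\le\sigma_1$.

Each right column avoids its own letter, so it is above neither $\eta$ nor $\sigma_1$. By (2), the left rows that end below $\sigma_1$ are exactly those of the marked letters. None of them ends below $\eta$. Dually, the right columns that end above $\sigma_0$ are exactly those of the marked letters.

The row of $k_*$ ends in $A_*\le k_t\vee k_*$, and the row of $f_i$ ends in $f_i$. A row of $Q$ loses only to columns whose letter lies in $e$, so the row of $c$ ends below $c\vee e$. These are the bounds needed for (R1)–(R3).

The column of $w'_\tau$ starts above $K_\tau$ and loses only to rows not below $K_\tau$, so it ends above $K_\tau$. In the same way, the column of $w'_{(i,0)}$ ends above $g_i$. These are the bounds needed for (R4) and (R5). The dual bounds follow by duality. ∎

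## 7. Solutions from homomorphisms

**Proposition 10.** *If the frame is realizable, then the instance is solvable.*

Fix a realization. Put $o=x(k_*)$, $x^*=x(w_{\mathrm{odd}})$ and $y^*=y_{\mathrm{odd}}$. Then
$$o\le x(c)\le x^*<y_\tau\le y^*\le y_t$$
for all marked $c\in R$, control tracks $\tau$ and counting tracks $t$. By (R4), $F_e(0,y^*)$.

Say that a point $x\in[o,y^*)$ *carries* $c\in R$ if $T_{c\vee e}(x,y^*)$. By Lemma 8(1), a point carries at most one letter. By (R3), $x(c)$ carries $c$ for each marked $c\in R$. We first show that the carried letters spell a run, and then compare this run with its dual.

**Lemma 11.** *Let $x\le x^*$ carry a letter, and let $t\in\Theta$. There is $\xi\in[o,x]$ with $T_{K_t}(\xi,x)$ and $T_{K_t\vee K_*}(\xi,n)$.*

*Proof.* By (R1), subdivide $[o,n]$ into $K_t$-steps and $K_*$-steps, and take the step with $\xi\le x<\zeta$. If it were a $K_*$-step, Lemma 8(2) would give $T_{K_*}(\xi,y^*)$, contrary to (R4). ∎

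**Lemma 12.** *Let $x\le\tilde x\le x^*$ carry twins $c$ and $d$ respectively. There is $a\in[x,\tilde x]$ with $T_c(a,y^*)$. If moreover $T_d(\tilde x,y)$ for some $y\ge y^*$, then $T_c(a,y)$.*

*Proof.* Subdivide $[x,y^*]$ into $c$-steps and $e$-steps, and $[\tilde x,y^*]$ into $d$-steps and $e$-steps. Take the step of the first subdivision with $a\le\tilde x<b$. It is a $c$-step, since otherwise $a$ would carry both letters.

No unit interval lies in an $e$-step of each subdivision, since the earlier of the two starting points would carry both letters. So every unit interval of $[a,y^*]$ lies in a $c$-step or a $d$-step that starts at or after $a$. By (1), $T_{c\vee d}(a,y^*)$. Together with $T_{c\vee e}(a,y^*)$ and Lemma 8(5), this gives $T_c(a,y^*)$.

Now (R3) at $x^*$ gives $T_{c\vee e\vee w_{\mathrm{odd}}}(a,n)$. If $T_d(\tilde x,y)$, then also $T_{c\vee d}(a,y)$, and Lemma 8(5) applies again. ∎

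List the letters carried by the points of $[o,x(g_1)]$ from left to right, merging consecutive repetitions. This gives a word $c_1c_2\cdots$ that ends in $g_1$. The points that contribute $c_j$ form its *stretch*.

**Lemma 13.** *Some prefix of this word is a run.*

*Proof.* No point $x\le x(f_1)$ carries $g_1$. Otherwise (R2) and Lemma 12 would give $T_{g_1}(a,n)$ with $a\le x^*$, contrary to (R5). So $c_1\ne g_1$.

*Claim.* Let $c_j\ne g_1$, and let $t$ be a parity track with $\{c_j\}\notin\mathcal N_t$. Then either $c_{j-1}$ exists and is a $t$-neighbour of $c_j$, or $c_{j+1}$ lies in the $t$-component of $c_j$.

Let $x$ be the last point of the stretch of $c_j$, and $\tilde x$ the first point of the next stretch. Take $\xi$ for $x$ and $t$ as in Lemma 11.

Suppose that a point of $[\xi,x]$ carries a letter other than $c_j$. Then a point of $[\xi,x]$ carries $c_{j-1}$, so $(\xi,y^*)$ lies in both $K_t\vee c_j$ and $K_t\vee c_{j-1}$. By (R4) it does not lie in $K_t$. By Lemma 8(3), the two letters are $t$-neighbours.

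Otherwise, only $c_j$ and $c_{j+1}$ are carried in $[\xi,\tilde x]$. Assume that $c_{j+1}$ is outside the $t$-component of $c_j$. Let $\Delta$ be the set of $t$-neighbours of $c_j$. By Lemma 8(4), $[\xi,y^*]$ can be subdivided into $K_t$-steps and $d$-steps with $d\in\Delta$. Take the step with $a\le\tilde x<b$. Note that $(a,y^*)$ lies in $K_t\vee\bigvee\Delta$.

- If it is a $K_t$-step, then $(a,y^*)$ lies in $K_t\vee c_{j+1}$, hence in $K_t$ by Lemma 8(3). This contradicts (R4).
- If it is a $d$-step, then $(a,y^*)$ lies in $e\vee d\vee c_{j+1}$, so $a$ carries $d$ by Lemma 8(1). This is impossible, as $a\in[\xi,\tilde x]$.

The claim is proved. Applying it to both parity tracks and using Lemma 7(1), we find that each $c_j\notin\{f_1,g_1\}$ is preceded by one of its neighbours for a parity track. In particular, $c_1=f_1$.

Suppose that $c_1\cdots c_j$ is a proper prefix of a run. Let $t$ be the parity track whose neighbours of $c_j$ are its possible successors. The letter $c_{j-1}$, if it exists, is a neighbour for the other track only. So $c_{j+1}$ lies in the $t$-component of $c_j$.

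If $t=\mathrm{odd}$, this component is one edge. If $t=\mathrm{even}$, then $c_{j+1}\notin\{f_1,g_1\}$, so $c_{j+1}$ is a neighbour of $c_j$, necessarily for $t$. In both cases $c_{j+1}$ is a possible successor of $c_j$. Runs are exactly the paths from $f_1$ to $g_1$ for the successor relation, so the induction continues until $g_1$ is reached. ∎

Call this prefix the left run. Duality gives a right run.

Consider a demand $d$ in a block of the left run. By Lemma 7(3) and Lemma 12, its stretch contains a point $a$ with $T_d(a,y^*)$. For each counting track $t$ we have $a<x(w_t)$, because $x(w_t)$ carries $w_t$, which does not occur before the tail.

Dually, each demand $d'$ in a block of the right run has a point $y$ such that
$$F_{\kappa(d')}(x^*,y)\quad\text{and}\quad y>y_t\text{ for every counting track }t.\tag{8}$$
These points increase as the right run is read from tail to head.

Fix a channel $i$, with resources $r_m,\dots,r_0$ and labels $\varepsilon_j$ in the left run.

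**Lemma 14.** *Read the demands in the blocks of channel $i$ of the right run from tail to head. They can be assigned nondecreasing numbers $j\in\{1,\dots,m\}$ so that a demand with target $(i,\lambda)$ receives a number $j$ with $\varepsilon_j\ne\lambda$.*

*Proof.* Let $d'$ be such a demand, with target $t=(i,\lambda)$ and point $y$. Call $x\in[o,y)$ *alive* if $T_c(x,y)$ for some resource $c$ of channel $i$. By (R2), $x(f_i)$ is alive. Since $c\le\kappa(d')$, (8) shows that an alive point satisfies $x<x^*$ and carries $c$.

Every alive point precedes the stretch of $r_0=g_i$. Otherwise, directly or by Lemma 12, we would get $T_{g_i}(a,y)$ with $a\le x^*$, contrary to (R5).

So the last alive point $x$ lies in the stretch of some $r_j$ with $j\ge1$. Assign this $j$ to $d'$. As $y$ increases the set of alive points shrinks, so $j$ does not decrease.

Suppose that $\varepsilon_j=\lambda$, and take $\xi$ for $x$ and $t$ as in Lemma 11. By Lemmas 7(2) and 8(4), $[\xi,y]$ can be subdivided into $K_t$-steps and $d$-steps, with $d$ a $t$-neighbour of $r_j$. All these elements are below $\kappa(d')$, so the last step $(a,y)$ has $a<x^*$. By (R4) and $y>y_t$, it is not a $K_t$-step.

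Thus $a$ is alive, lies in $[\xi,x]$, and carries a letter other than $r_j$. It follows that $r_{j+1}$ exists and is carried by a point of $[\xi,x]$. By Lemma 12, $T_{r_{j+1}}(\tilde a,y)$ for some $\tilde a\in[\xi,x]$. Then $(\xi,y)$ lies in both $K_t\vee r_j$ and $K_t\vee r_{j+1}$. By Lemmas 7(2) and 8(3) it lies in $K_t$, contrary to (R4). ∎

*Proof of Proposition 10.* Let $\varepsilon'_{m'}\cdots\varepsilon'_1$ be the $i$-th trace of the right run. Call its block $B'(i,\varepsilon'_k)$ *matched* if one of its demands receives a number $j$ with $\varepsilon_j=\varepsilon'_k$. In that case, select one such $j$.

In an unmatched block whose targets have labels $\mu,\nu,\mu,\nu$, the numbers received have labels $\nu,\mu,\nu,\mu$, so they increase strictly. Select the middle two. No other block receives them.

Two matched blocks $k<l$ cannot have the same selected number $j$. Indeed, $l\ne k+1$ because $\varepsilon'_k\ne\varepsilon'_{k+1}$. So all four demands of block $k+1$ would receive $j$, which forces $\varepsilon'_{k+1}=\varepsilon_j=\varepsilon'_k$.

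All selected numbers are therefore distinct, and
$$m\ \ge\ m'+\#\{\text{unmatched blocks}\}.$$
Dually $m'\ge m$. Hence $m=m'$, every block is matched, and block $k$ selects the number $k$. So the $i$-th traces of the two runs agree. This holds for both channels, and the instance is solvable. ∎

## 8. Structure of the classes of sublattices

Theorem B follows from Theorem 4 and Propositions 9 and 10, with $B=2^{35}|L|$.

*Proof of Theorem A.* Given an instance, list up to isomorphism the lattices with at most $B$ elements in which $\Phi$ fails. If the instance is solvable, one of them embeds into a Tamari lattice, so it belongs to $\mathcal S$. If not, none embeds into a permutohedron, so none belongs to $\mathcal S$. A decision procedure for $\mathcal S$ would thus decide Post's problem. ∎

**Corollary 15.** *Consider any one of these families: Tamari lattices, permutohedra, multinomial lattices, or the lattices of discrete paths with rational corners in $\mathsf L(\mathbb I^d)$, for $d\ge2$.*

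1. *It is undecidable whether a finite lattice embeds into a member of the family.*
2. *The set of quasi-identities valid in the family is undecidable and has no recursively enumerable basis.*

*Moreover, no computable function of $|M|$ bounds the least $n$ such that $M$ embeds into $\mathsf A_n$, for the lattices $M$ that have such an embedding. The same holds for $\mathsf P(n)$.*

*Proof.* In each case, every Tamari lattice embeds into a member, and every finitely generated sublattice of a member embeds into a permutohedron. So Theorems A and B give the undecidability statements. The quasi-identities that fail can be enumerated, and a recursively enumerable basis would let us enumerate the valid ones too. A computable bound on $n$ would decide embeddability by exhaustive search. ∎

*Proof of Theorem C.* Let $\mathcal S$ be the class of homomorphic images of sublattices of Tamari lattices. By Theorem A, it suffices to show that $\mathcal S$ is decidable.

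Since $\mathsf A_m\times\mathsf A_n$ embeds into $\mathsf A_{m+n+1}$, the class $\mathcal S$ is closed under finite products, as well as under sublattices and quotients. So we need only treat finite subdirectly irreducible lattices $M$.

Members of $\mathcal S$ are bounded, and boundedness is decidable [16], [5, Chapter II]. If $M$ is bounded, one can compute its splitting identity, which holds in a lattice exactly when $M$ is not in the variety generated by that lattice [11], [5, Chapter II]. By Jónsson's lemma [10], $M$ lies in the variety generated by $\mathsf A_n$ exactly when it is a quotient of a sublattice of $\mathsf A_n$. Hence $M\in\mathcal S$ if and only if the splitting identity fails in some Tamari lattice. This is decidable by [14, Theorem I]. ∎

In particular, the sublattices of Tamari lattices are not the finite bounded members of any variety. This answers the other half of the fourth problem of [13, §13].

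## 9. Conclusions

For Tamari lattices and for the weak order, the boundary of decidability passes between identities and quasi-identities. For finite lattices it passes between quotients of sublattices of Tamari lattices, which can be recognized by an algorithm, and the sublattices themselves, which cannot.

Our results cover the discrete rational paths in the continuous weak order. They do not cover the full lattices $\mathsf L(\mathbb I^d)$, because the proof of Theorem 4 uses the subdirect decomposition of finite permutohedra. To extend them, it would be enough to show that a failure of $\Phi$ in some $\mathsf L(\mathbb I^d)$ makes the frame realizable.
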